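\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}{Proposition}[section]
\newtheorem{COROL}{Corollary}[section]
\newtheorem{LEMME}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{REM}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dv}{\operatorname{div}_v}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\A}[1]{\textup{\textbf{(#1)}}}

\begin{document}
\title[The kinetic Euler scheme with measurable coefficients]
{Gaussian Bounds and a Convergence Rate for the Kinetic Euler Scheme with Measurable Coefficients}
\author{Claude}
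\date{Autonomous unpublished manuscript}

\begin{abstract}
We study second order stochastic differential equations with a bounded measurable drift and a uniformly elliptic diffusion matrix which is Lipschitz in the velocity but has no regularity in time or position. We prove that the density of the symplectic Euler scheme satisfies two-sided Gaussian bounds, uniformly in the time step. We then show that it converges to the transition density of a weak solution at a polynomial rate, uniformly over this class of coefficients. This gives a non asymptotic bound for the global Monte Carlo error. The parametrix method is replaced by a discrete argument of Nash type. The choice of the scheme matters: two other standard Euler schemes have no uniform rate on the same class.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Consider a process $Z_t=(X_t,V_t)\in\R^{2d}$, started from $z=(x,v)$, with dynamics
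\begin{equation}\label{SDE}
X_t=x+\int_0^tV_s\,ds,\qquad V_t=v+\int_0^tb(s,Z_s)\,ds+\int_0^t\sigma(s,Z_s)\,dW_s .
\end{equation}
Here $W$ is a $d$-dimensional Brownian motion and $a:=\sigma\sigma^*$ is uniformly elliptic. We want to compute $Q(z):=\E_z[f(Z_T)]$ when the coefficients are merely measurable in $(t,x)$. Two situations motivate this.
\begin{itemize}
\item[(a)] In finance, $Q$ is the price of an Asian option. The volatility may switch when the running integral $X$ crosses a level.
\item[(b)] In physics, \eqref{SDE} is the Langevin equation in a medium whose temperature and friction may jump. Likewise, the diffusion matrices of kinetic theory are often convolutions in $v$, with no a priori regularity in $(t,x)$.
\end{itemize}

Let $\Delta=T/N$ with $N\ge2$, and $t_k=k\Delta$. Let $a_k,b_k$ be the averages of $a(t,\cdot),b(t,\cdot)$ over $t\in[t_k,t_{k+1}]$. For time homogeneous coefficients these are just $a$ and $b$. An Euler scheme $Z^\Delta_k=(X_k^\Delta,V_k^\Delta)$ updates the velocity by
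\begin{equation}\label{KICK}
V^\Delta_{k+1}=V^\Delta_k+b_k(Z^\Delta_k)\Delta+a_k(Z^\Delta_k)^{1/2}(W_{t_{k+1}}-W_{t_k}),
\end{equation}
and there are three natural ways to update the position:
\begin{align}
X^\Delta_{k+1}&=X^\Delta_k+\Delta V^\Delta_{k+1},\tag{S}\label{S}\\
X^\Delta_{k+1}&=X^\Delta_k+\Delta V^\Delta_{k},\tag{E}\label{E}\\
X^\Delta_{k+1}&=X^\Delta_k+\Delta V^\Delta_{k}+b_k(Z^\Delta_k)\frac{\Delta^2}2+a_k(Z^\Delta_k)^{1/2}\int_{t_k}^{t_{k+1}}(W_s-W_{t_k})\,ds.\tag{LM}\label{LM}
\end{align}
These are the symplectic scheme, the explicit scheme, and the scheme studied by Lemaire and Menozzi \cite{LM}. Unless stated otherwise, $Z^\Delta$ is the symplectic scheme \eqref{S}. With $M$ independent copies $Z^{\Delta,i}$, the global error of the Monte Carlo algorithm is $E(M,\Delta)=E_D(\Delta)+E_{MC}(M,\Delta)$, where
\[
E_D(\Delta):=\E_z[f(Z^\Delta_N)]-Q(z),\qquad
E_{MC}(M,\Delta):=\frac1M\sum_{i=1}^Mf(Z_N^{\Delta,i})-\E_z[f(Z^\Delta_N)].
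\]

For smooth coefficients, the discretization error $E_D$ was analyzed by Talay and Tubaro \cite{TT} and by Bally and Talay \cite{BT}. The kinetic case was treated at the level of densities by Konakov, Menozzi and Molchanov \cite{KMM}. For H\"older coefficients, rates are due to Mikulevi\v{c}ius and Platen \cite{MP} and Konakov and Menozzi \cite{KM} in the non degenerate case, and to Kozhina \cite{Ko} in the kinetic case. Recently Hao, L\^e and Ling \cite{HLL} obtained the order $1/2$ for \eqref{SDE} with a singular drift and $\sigma=I$.

As for $E_{MC}$, Lemaire and Menozzi \cite{LM} proved two-sided Gaussian bounds for the density of \eqref{LM} when $a$ is H\"older continuous in $(x,v)$. They deduced Gaussian concentration up to a bias, and left open the control of the global error in the kinetic case. Concentration without bias follows from Gaussian tails, see Djellout, Guillin and Wu \cite{DGW}, and also Frikha and Menozzi \cite{FM}. All these density bounds and rates need a modulus of continuity for $a$ in the position, and their constants degenerate with it.

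In continuous time this restriction has been removed for kinetic equations in divergence form. We refer to Pascucci and Polidoro \cite{PP} and Golse, Imbert, Mouhot and Vasseur \cite{GIMV} for the De Giorgi--Moser theory, and to \cite{LPP,AIN,DN} for Gaussian bounds. Zhang \cite{Z} observed that the generator of \eqref{SDE} is in divergence form when $a=a(t,x)$. He deduced that the diffusions with mollified coefficients converge to a distinguished weak solution. For Markov chains, Gaussian bounds with rough coefficients are classical in the reversible, non degenerate setting \cite{SZ,De}. To our knowledge, neither Gaussian bounds nor a rate of convergence were known for any time discretization of \eqref{SDE} with $a$ merely measurable in $x$.

We prove both for the scheme \eqref{S}. The existence of a rate is perhaps the less expected of the two. For a non degenerate diffusion with measurable coefficients, the Euler scheme has no uniform rate (Remark \ref{REM_ELL}). For \eqref{SDE}, neither \eqref{E} nor \eqref{LM} has one (Proposition \ref{FAIL}).

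The proof rests on the structure of \eqref{S}. It alternates a velocity kick at frozen position with a shear, and both nearly preserve the Lebesgue measure. Hence the density solves a time-split equation in divergence form, up to a lower order flux. We compare this equation with the constant coefficient scheme: in $L^2$ for the upper bound, and in entropy for the lower bound. This is a discrete form of the method of Nash \cite{N,FS}. It is inspired by the use of the Kolmogorov kernel in \cite{PP}, by the kinetic Nash inequality of \cite{HLW}, and by the logarithmic estimates of \cite{GI,DN}. For the rate, we show that solutions of the Kolmogorov equation have slightly more than one derivative in $v$. This follows from an estimate of Bouchut \cite{B} by a perturbation argument in the manner of Meyers and Shneiberg \cite{Me,Sh}.

Section \ref{ASS} lists the assumptions, and Section \ref{RES} states the results. In Section \ref{ERR} we derive the error bounds from the estimates on the density. Those estimates are proved in Section \ref{GAUSS}, which does not use the results of Section \ref{ERR}.

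\subsection{Assumptions and Notations}\label{ASS}
The coefficients are Borel functions on $[0,T]\times\R^{2d}$, and $\sigma$ is a $d\times d$ matrix. We assume the following.
\begin{itemize}
\item[\A{UE}] There is $\lambda_0\ge1$ such that $\lambda_0^{-1}I\le a(t,x,v)\le\lambda_0I$.
\item[\A{LV}] There is $L_0\ge1$ such that $|b|\le L_0$ and $|a(t,x,v)-a(t,x,w)|\le L_0|v-w|$.
\end{itemize}
The averages $a_k,b_k$ satisfy the same bounds. The letters $c,C$ denote positive constants that may change from line to line. Unless indicated, they and all exponents depend only on $d,\lambda_0,L_0,T$.

We set $\phi(t):=t_k$ for $t_k\le t<t_{k+1}$, and $\phi(T):=T$. For $z=(x,v)$, $z'=(x',v')$ and $t>0$, let
\[
\zeta_t(z,z'):=\Big(\frac{v'-v}{t^{1/2}},\frac{x'-x-tv}{t^{3/2}}\Big),\qquad
p_c(t,z,z'):=t^{-2d}e^{-c|\zeta_t(z,z')|^2},\qquad |z|_*:=|v|\vee|x|^{1/3}.
\]
We write $\|\cdot\|_q$ for the norm of $L^q(\R^{2d})$ and $\la\cdot,\cdot\ra$ for the pairing on $\R^{2d}$. The space $H^\nu:=L^2(\R^d_x;H^\nu(\R^d_v))$ measures regularity in $v$ only. The centered Gaussian density on $\R^d$ with covariance $rI$ is denoted by $\gamma_r$. Finally,
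\[
\cL_t:=\tfrac12\operatorname{Tr}\big(a(t,\cdot)D_v^2\big)+b(t,\cdot)\cdot\nabla_v
=\tfrac12\dv(a\nabla_v\,\cdot\,)+\big(b-\tfrac12\dv a\big)\cdot\nabla_v .
\]

\section{Results}\label{RES}
We first define the density of the scheme. For $0<r\le\Delta$, let $\kappa^r_k(x,w,\cdot)$ be the Gaussian density with mean $w+rb_k(x,w)$ and covariance $ra_k(x,w)$. Put $\kappa_k:=\kappa_k^\Delta$. If $Z_k^\Delta$ has density $\rho_{t_k}$, then $Z^\Delta_{k+1}$ has density
\begin{equation}\label{STEP}
\rho_{t_{k+1}}(x,v)=\int\rho_{t_k}(x-\Delta v,w)\,\kappa_k(x-\Delta v,w,v)\,dw .
\end{equation}
Started from a point, the scheme has a density after two steps. For $k-j\ge2$ it is
\begin{equation}\label{DENS}
p^\Delta(t_j,t_k,z,z')=\Delta^{-d}\int\prod_{i=j}^{k-1}\kappa_i(x_i,v_i,v_{i+1})\,dv_{j+1}\cdots dv_{k-2},
\end{equation}
where $(x_j,v_j)=z$, $x_{i+1}=x_i+\Delta v_{i+1}$, $v_k=v'$, and $v_{k-1}$ is determined by $x_k=x'$. We always use this version. It satisfies the Chapman--Kolmogorov relations at every point, and iterating \eqref{STEP} gives $\rho_{t_k}(z')=\int\rho_{t_j}(y)p^\Delta(t_j,t_k,y,z')\,dy$ for every $z'$.

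\begin{THM}[Aronson estimates for the symplectic scheme]\label{ARONSON}
Assume \A{UE}, \A{LV}. There exist $c,C>0$ and $\alpha\in(0,1)$ such that, for all $N$, all $k-j\ge2$ and $t:=t_k-t_j$,
\begin{gather}
C^{-1}p_C(t,z,z')\le p^\Delta(t_j,t_k,z,z')\le Cp_c(t,z,z'),\label{AR}\\
|p^\Delta(t_j,t_k,z,z')-p^\Delta(t_j,t_k,\tilde z,\tilde z')|\le \frac C{t^{2d}}\Big(\frac{\sqrt\Delta+|z-\tilde z|_*+|z'-\tilde z'|_*}{\sqrt t}\Big)^\alpha .\label{HOL}
\end{gather}
\end{THM}

\begin{REM}
The bounds \eqref{AR} have the same form as those of \cite[Theorem 2.1]{LM}. We require no regularity in $x$. On the other hand, we require Lipschitz continuity in $v$, where \cite{LM} needs only H\"older continuity. No regularity at all is assumed when $a=a(t,x)$.
\end{REM}

Our main result is the following rate of convergence.

\begin{THM}[Discretization error]\label{RATE}
Assume \A{UE}, \A{LV}. There exist $\theta\in(0,1)$, $c,C>0$ and a Markov transition density $p(s,t,z,z')$, $0\le s<t\le T$, with the following properties.
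\begin{itemize}
\item[(i)] For all $N$, all $k-j\ge2$, all $z=(x,v)$ and all $z'$,
\begin{equation}\label{RATE_EQ}
|p^\Delta-p|(t_j,t_k,z,z')\le C(1+|v|)\,\frac{\Delta^\theta}{t_k-t_j}\,p_c(t_k-t_j,z,z').
\end{equation}
\item[(ii)] The Markov process with transition density $p$, started from any $z$, is a weak solution of \eqref{SDE}.
\item[(iii)] If $(a^n,b^n)$ satisfy \A{UE}, \A{LV} with the same constants and converge to $(a,b)$ almost everywhere, then the corresponding densities $p^n$ converge to $p$ pointwise.
\end{itemize}
\end{THM}

From now on $Z$, and therefore $Q$, refers to the solution in (ii). By (iii), it is the limit of the diffusions with mollified coefficients. When $a=a(t,x)$ it is thus the solution constructed in \cite{Z}.

\begin{REM}
We do not claim that \eqref{SDE} has only one weak solution. The exponent $\theta$ given by the proof is small, and we make no claim on its optimal value. The point is that neither $\theta$ nor $C$ involves a modulus of continuity in $(t,x)$.
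\end{REM}

\begin{THM}[Global Monte Carlo error]\label{MC}
Assume \A{UE}, \A{LV}. Let $f$ be a Borel function with $|f(y)-f(y')|\le1+|y-y'|$ for all $y,y'$. Then, for all $N\ge2$, $M\ge1$ and $r>0$,
\[
\P_z\big[\,|E(M,\Delta)|\ge r+C(1+|v|)\Delta^\theta\,\big]\le2e^{-cMr^2}.
\]
\end{THM}

This covers $1$-Lipschitz pay-offs and indicator functions. For a given $z$, accuracy $\eps$ with probability $1-\delta$ costs $O(\eps^{-2-1/\theta}\log(2/\delta))$ steps.

The drift may also be unbounded. The next statement includes the Langevin equation with arbitrary bounded measurable friction $\beta$, that is $b=F(x)-\beta(x)v$, for any measurable force $F$ of linear growth.

\begin{COROL}\label{GROWTH}
In \A{LV}, replace $|b|\le L_0$ by $|b(t,z)|\le L_0(1+|z|)$. There is $\theta'=\theta'(d,\lambda_0)>0$ and, for each $z$, a weak solution $Z$ of \eqref{SDE} such that
\[
\|\mathrm{Law}(Z^\Delta_N)-\mathrm{Law}(Z_T)\|_{TV}\le C_z\Delta^{\theta'},
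\]
where $C_z$ depends only on $z,d,\lambda_0,L_0,T$.
\end{COROL}

Finally, Theorem \ref{RATE} is false for the two other schemes.

\begin{PROP}\label{FAIL}
Let $d=T=1$, $b=0$, $z=0$ and
\[
a^{(N)}(x):=1-\tfrac14\big(\cos(N^{3/2}x)+\cos(2N^{3/2}x)\big).
\]
These coefficients satisfy \A{UE}, \A{LV} with $\lambda_0=2$, $L_0=1$. Let $V$ be the velocity of the corresponding solution, and $V^\Delta$ that of \eqref{E} or \eqref{LM} with $\Delta=1/N$. Then
\[
\liminf_{N\to\infty}\big(\E[V_1^2]-\E[(V^\Delta_N)^2]\big)>0 .
\]
\end{PROP}

The fourth moments are bounded, so the total variation distance does not tend to zero either.

\begin{REM}\label{REM_ELL}
Some regularity in $v$ is needed in Theorem \ref{RATE}. Take $d=1$ and $a=A(v/\eps)$ with $A$ smooth, positive and periodic, and let $\eps\to0$ at fixed $\Delta$. After its first step, the scheme sees the arithmetic mean of $A$, whereas the diffusion homogenizes to the harmonic mean. Since $V$ is autonomous here, this also rules out a uniform rate for non degenerate diffusions with measurable coefficients.
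\end{REM}

Theorem \ref{ARONSON} is proved in Section \ref{GAUSS}. The other statements are proved in Sections \ref{PROOFS} and \ref{PROOF_FAIL}.

\section{Discretization error and non asymptotic Monte Carlo bounds}\label{ERR}
Given $\rho_{t_j}$, define $\rho_{t_k}$, $k>j$, by \eqref{STEP}, and interpolate by
\begin{equation}\label{INTERP}
\rho_{t_k+r}(x,v):=\int\rho_{t_k}(x,w)\,\kappa^r_k(x,w,v)\,dw,\qquad0<r<\Delta .
\end{equation}
In this section we use Theorem \ref{ARONSON} and the following companion estimate, proved in Section \ref{SEC_HOL}.

\begin{PROP}\label{FORWARD}
Let $\rho_{t_j}=h$ be a bounded probability density, and $D:=1+\|h\|_\infty$. Then $\|\rho_t\|_\infty\le CD$ and $\int_{t_j}^T\|\rho_t\|_{H^1}^2dt\le CD$. Moreover, for $t>t_j$,
\begin{equation}\label{FORW_HOL}
|\rho_t(z)-\rho_{\phi(t)}(\tilde z)|\le CD\Big(\frac{\sqrt\Delta+|z-\tilde z|_*}{\sqrt{t-t_j}}\Big)^\alpha .
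\end{equation}
\end{PROP}

\subsection{Regularity for the Kolmogorov equation}
The operator $\cL_r$ is bounded from $H^1$ to $H^{-1}$ and from $H^2$ to $H^0$. By interpolation it is bounded from $H^{1+\nu}$ to $H^{\nu-1}$ for $\nu\in[0,1]$, uniformly in $r$. For $f\in C_c^\infty(\R^{2d})$, set
\[
\cN(f):=\|\nabla f\|_\infty+\|(1+|v|)\nabla_xf\|_2+\|f\|_{W^{2,2}(\R^{2d})}.
\]

\begin{LEMME}\label{REG}
There is $\nu\in(0,1)$ with the following property. For $t\in(0,T]$ and $f\in C_c^\infty$, the equation
\[
\partial_ru+v\cdot\nabla_xu+\cL_ru=0\quad\text{on }(0,t),\qquad u_t=f,
\]
has a solution in the sense of distributions such that
\[
\int_0^t\big(\|u_r\|^2_{H^{1+\nu}}+\||D_x|^{2\nu/3}u_r\|_2^2\big)\,dr\le C\cN(f)^2 .
\]
The terminal condition means that $\la u_r,\eta\ra\to\la f,\eta\ra$ as $r\uparrow t$, for every $\eta\in C_c^\infty$.
\end{LEMME}

\begin{proof}
Extend the coefficients to all times by $a=I$, $b=0$. For $\mu\ge1$, let $G$ be the inverse of $\mu-\partial_r-v\cdot\nabla_x-\frac{\lambda_0}2\Delta_v$ on $\R^{1+2d}$ given by Duhamel's formula. Thus $Gg(r)$ depends only on the values of $g$ at times later than $r$. Put
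\[
\|w\|_{(s)}:=\|(\mu-\tfrac{\lambda_0}2\Delta_v)^{s/2}w\|_{L^2(\R^{1+2d})}.
\]
The energy identity $\|Gg\|_{(1)}^2=\int g\,Gg$ gives $\|Gg\|_{(1)}\le\|g\|_{(-1)}$ and $\mu\|Gg\|_{(0)}\le\|g\|_{(0)}$.

We use \cite[Theorem 1.5]{B}: if $w,\nabla_vw,g\in L^2(\R^{1+2d})$ and $\partial_rw+v\cdot\nabla_xw-\lambda\Delta_vw=g$, then
\[
\lambda\|\Delta_vw\|_{L^2}+\lambda^{1/3}\||D_x|^{2/3}w\|_{L^2}\le C_d\|g\|_{L^2}.
\]
After the change $(r,x)\to(-r,-x)$, this yields
\[
\|Gg\|_{(2)}+\||D_x|^{2/3}Gg\|_{(0)}\le C_0\|g\|_{(0)},
\]
with $C_0$ independent of $\mu$.

Let $B:=\cL_r-\frac{\lambda_0}2\Delta_v$. Since $0\le\lambda_0I-a\le(\lambda_0-\lambda_0^{-1})I$, the two expressions of $\cL_r$ give
\[
\|Bw\|_{(-1)}\le(1-\lambda_0^{-2}+C\mu^{-1/2})\|w\|_{(1)},\qquad\|Bw\|_{(0)}\le(\sqrt d+C\mu^{-1/2})\|w\|_{(2)} .
\]
Fix $\mu$ so large that these two constants are at most $\vartheta:=1-\lambda_0^{-2}/2$ and $2\sqrt d$. By complex interpolation, the norm of $GB$ for $\|\cdot\|_{(1+\nu)}$ is at most $\vartheta^{1-\nu}(2\sqrt d\,C_0)^\nu$. Fix $\nu>0$ so small that this is less than $1$.

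Let $g:=e^{\mu r}(v\cdot\nabla_xf+\cL_rf)\mathbf 1_{0<r<t}$, so that $\|g\|_{(0)}\le C\cN(f)$. The series $w:=\sum_{n\ge0}(GB)^nGg$ converges and $\|w\|_{(1+\nu)}\le C\cN(f)$. It vanishes for $r>t$ and satisfies $w=G(Bw+g)$. Hence $u:=f+e^{-\mu r}w$ solves the equation. The terminal condition holds because $r\mapsto\la w_r,\eta\ra$ is absolutely continuous on $\R$.

Finally, interpolating between $\|Gg\|_{(0)}\le\|g\|_{(-1)}$ and the bound on $|D_x|^{2/3}G$ gives
\[
\||D_x|^{2\nu/3}w\|_{(0)}\le C\|Bw+g\|_{(\nu-1)}\le C\cN(f).\qedhere
\]
\end{proof}

\subsection{Comparison of two time steps}
For $s<t$, write $P^\Delta_{s,t}f(y):=\E[f(Z^\Delta_k)\,|\,Z^\Delta_j=y]$, where $t_j=\phi(s)$ and $t_k=\phi(t)$.

Suppose that the derivatives of $F$ of orders $1$ to $3$ are bounded by $K(1+|v|)$. Taylor's formula and the definition of $a_i,b_i$ give
\begin{equation}\label{TAYLOR}
\Big|\E[F(Z^\Delta_{i+1})-F(Z^\Delta_i)\,|\,Z^\Delta_i]-\int_{t_i}^{t_{i+1}}(v\cdot\nabla_x+\cL_r)F(Z^\Delta_i)\,dr\Big|\le CK\Delta^{3/2}(1+|V_i^\Delta|)^4 .
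\end{equation}
This uses no regularity of the coefficients.

\begin{PROP}\label{CAUCHY}
There is $\theta_1>0$ with the following property. Let $\Delta'\le\Delta\le1$ be two time steps, $0\le s<t\le T$ and $f\in C_c^\infty$. Let $h$ be a bounded probability density supported in $\{|v|\le R\}$, $R\ge1$, and $D:=1+\|h\|_\infty$. Then
\[
|\la h,P^\Delta_{s,t}f-P^{\Delta'}_{s,t}f\ra|\le CR^4D\,\cN(f)\,\Delta^{\theta_1}.
\]
\end{PROP}

\begin{proof}
We compare both schemes with a mollification of the solution $u$ of Lemma \ref{REG}. Let $\eta_0$ be a smooth even probability density supported in the unit ball of $\R^d$. For $\eps\in[\Delta,1]$, put
\[
\eta(x,v):=\eps^{-3d}\eta_0(x/\eps)\,\eta_0(v/\eps^2),\qquad U_r:=\eta*u_r .
\]
Then $\partial_rU=-\eta*(v\cdot\nabla_xu)-\eta*\cL_ru$. Moving the derivatives onto $\eta$, we find $m=m(d)\ge2$ such that
\[
|\nabla^l\partial_rU_r(z)|\le C\eps^{-m}(1+|v|)\|u_r\|_{H^1},\qquad 0\le l\le3 .
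\]
Since $U_t=\eta*f$, it follows with $K:=C\eps^{-m}\cN(f)$ that
\begin{equation}\label{UBD}
|\nabla^lU_r(z)|\le K(1+|v|),\qquad|\nabla^lU_r(z)-\nabla^lU_{r'}(z)|\le K(1+|v|)|r-r'|^{1/2}.
\end{equation}

Run the scheme with step $\Delta$ from $\rho_{t_j}=h$. Then $\E(1+|V_i^\Delta|)^4\le CR^4$. Apply \eqref{TAYLOR} with $F=U_{t_{i+1}}$, add the increment $U_{t_{i+1}}(Z^\Delta_i)-U_{t_i}(Z^\Delta_i)$, and sum over $i$. Using \eqref{UBD} and $\|\eta*f-f\|_\infty\le C\eps\cN(f)$, we obtain
\begin{equation}\label{DUAL}
\Big|\la h,P^\Delta_{s,t}f-U_s\ra-\int_{t_j}^{t_k}\la\rho_{\phi(r)},\cE_r\ra\,dr\Big|\le CR^4\cN(f)\big(\eps^{-m}\sqrt\Delta+\eps\big),
\end{equation}
where $\cE:=(\partial_r+v\cdot\nabla_x+\cL_r)U$. By the equation for $u$,
\[
\cE_r=(v\cdot\nabla_x\eta)*u_r+\cL_r(\eta*u_r)-\eta*\cL_ru_r .
\]
We have $\|v\cdot\nabla_x\eta\|_1\le C\eps$, and therefore $\|\cE_r\|_2\le C\eps^{-m}\|u_r\|_{H^1}$.

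Below, $L^2$ and $L^2H^s$ are norms over the time interval $(t_j,t_k)$. The inequality $\|g\|_2^2\le\|g\|_1\|g\|_\infty$, \eqref{FORW_HOL} and $\Delta\le\eps$ give
\begin{equation}\label{RHO_L2}
\|\rho-\rho_{\phi(\cdot)}\|_{L^2}\le CD\Delta^{\alpha/4},\qquad\|\rho-\eta*\rho\|_{L^2}\le CD\eps^{\alpha/6}.
\end{equation}
So we may replace $\rho_{\phi(r)}$ by $\rho_r$ in \eqref{DUAL} at the cost $CD\cN(f)\eps^{-m}\Delta^{\alpha/4}$. Since $\eta$ is even,
\[
\la\rho_r,\cE_r\ra=\la\rho_r,(v\cdot\nabla_x\eta)*u_r\ra+\la\rho_r,\cL_r(\eta*u_r-u_r)\ra+\la\rho_r-\eta*\rho_r,\cL_ru_r\ra .
\]
We bound the time integrals of the three terms, using $\|\rho\|_{L^2H^1}\le CD$.
\begin{itemize}
\item[-] The first is at most $CD\cN(f)\eps$.
\item[-] The second is at most $CD\|\eta*u-u\|_{L^2H^1}$. By Lemma \ref{REG}, $\|\eta*u-u\|_{L^2}\le C\cN(f)\eps^{2\nu/3}$. Interpolating with the $L^2H^{1+\nu}$ bound gives $CD\cN(f)\eps^{2\nu^2/(3+3\nu)}$.
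\item[-] The third is at most $C\|\rho-\eta*\rho\|_{L^2H^{1-\nu}}\|u\|_{L^2H^{1+\nu}}$. Interpolating \eqref{RHO_L2} with the $L^2H^1$ bound gives $CD\cN(f)\eps^{\alpha\nu/6}$.
\end{itemize}
The extra $\nu$ derivatives of $u$ are what makes the last two terms small. Altogether, for some $\nu'>0$,
\[
|\la h,P^\Delta_{s,t}f-U_s\ra|\le CR^4D\,\cN(f)\big(\eps^{\nu'}+\eps^{-m}\Delta^{\alpha/4}\big).
\]
The same bound holds for the step $\Delta'$, with the same function $U$. Choose $\eps=\Delta^{\alpha/(8m)}$.
\end{proof}

\subsection{Proofs of Theorems \ref{RATE} and \ref{MC} and Corollary \ref{GROWTH}}\label{PROOFS}

\begin{proof}[Proof of Theorem \ref{RATE}]
Let $\Delta'\le\Delta\le1$ and $\tau:=t-s\ge4\Delta$. Write $p^\Delta(s,t,\cdot,\cdot):=p^\Delta(\phi(s),\phi(t),\cdot,\cdot)$, and similarly for $\Delta'$ with its own grid. Let $h,f$ be standard mollifiers of radius $\varrho\le1$, centered at $z$ and $z'$. By \eqref{HOL} and Proposition \ref{CAUCHY},
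\[
|p^\Delta-p^{\Delta'}|(s,t,z,z')\le C\tau^{-2d-1}(\sqrt\Delta+\varrho^{1/3})^\alpha+C\varrho^{-4d-2}(1+|v|+|v'|)^5\Delta^{\theta_1}.
\]
With $\varrho=\Delta^{\theta_1/(8d+4)}$ we get, for some $\theta_2\in(0,1)$,
\begin{equation}\label{POINT}
|p^\Delta-p^{\Delta'}|(s,t,z,z')\le C\tau^{-2d-1}(1+|v|+|v'|)^5\Delta^{\theta_2}.
\end{equation}
Hence $p:=\lim_{\Delta\to0}p^\Delta$ exists pointwise for all $s<t$. It inherits \eqref{AR}, and \eqref{HOL} with $\Delta=0$. By dominated convergence the limit also holds in $L^1(dz')$, and $p$ is a Markov transition density.

(i) Let $\Delta'\to0$ in \eqref{POINT}, with $s=t_j$ and $t=t_k$. Take the geometric mean, with weights $1/5$ and $4/5$, of this bound and of $|p^\Delta-p|\le Cp_c$. Since $|v'|\le|v|+\sqrt T|\zeta_\tau(z,z')|$, we obtain \eqref{RATE_EQ} with $\theta=\theta_2/5$ and a smaller $c$. If $\tau<4\Delta$ or $\Delta>1$, then \eqref{RATE_EQ} already follows from \eqref{AR}.

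(ii) The Gaussian bound gives $\E_z|Z_t-Z_s|^4\le C(1+|v|)^4|t-s|^2$, so the Markov process has a continuous version. Let $P_{s,t}$ be its transition operators and $F\in C_c^\infty$. Sum \eqref{TAYLOR} and let $\Delta\to0$. The $L^1$ convergence of the densities gives
\[
P_{s,t}F-F=\int_s^tP_{s,r}(v\cdot\nabla_x+\cL_r)F\,dr .
\]
By the Markov property, the process solves the martingale problem associated with \eqref{SDE}. It is therefore a weak solution.

(iii) For fixed $\Delta$, the averages $a_k^n,b_k^n$ converge almost everywhere. By \eqref{STEP} and dominated convergence, $\la h,P^{\Delta,n}_{s,t}f\ra\to\la h,P^\Delta_{s,t}f\ra$ for $h,f$ as above. Proposition \ref{CAUCHY} is uniform in $n$, so $\la h,P^n_{s,t}f\ra\to\la h,P_{s,t}f\ra$. The functions $p^n(s,t,\cdot,\cdot)$ are equicontinuous, hence they converge pointwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MC}]
Subtracting the constant $f(x+Tv,v)$, we may assume that $|f(z')|\le1+C|\zeta_T(z,z')|$. Then \eqref{RATE_EQ} gives $|E_D(\Delta)|\le C(1+|v|)\Delta^\theta$.

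By \eqref{AR}, the variable $Y:=f(Z_N^\Delta)$ satisfies $\E e^{Y^2/C}\le2$. As usual (see \cite{DGW}), this implies $\E e^{\lambda(Y-\E Y)}\le e^{C\lambda^2}$ for all real $\lambda$. Chernoff's bound gives $\P_z[|E_{MC}(M,\Delta)|\ge r]\le2e^{-cMr^2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{GROWTH}]
For $R\ge1$, let $b^R:=b\mathbf 1_{|z|\le R}$. Let $Z^{\Delta,R}$ be the scheme with this drift, and $Z^R$ the solution given by Theorem \ref{RATE}. The Burkholder and Gronwall inequalities give $\E\max_k|Z^{\Delta,R}_k|^5\le C_z$, uniformly in $\Delta$ and $R$. So $Z^{\Delta,R}$ coincides with $Z^\Delta$, and with every $Z^{\Delta,R'}$ for $R'>R$, outside an event of probability $C_zR^{-5}$.

Letting $\Delta\to0$, we see that the laws of $Z^R$ and $Z^{R'}$ on path space are within $C_zR^{-5}$ in total variation. They converge to the law of a process $Z$. This process solves the martingale problem for $b$, because $b^R=b$ on the support of a test function when $R$ is large.

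Let $\tau_R:=T\wedge(2L_0R)^{-2}$ and suppose $\Delta\le\tau_R/8$. Cut the grid into $O(R^2)$ blocks, each of some duration $\tau\in[\tau_R/4,\tau_R]$. On such a block, the scaling $(t,x,v)\mapsto(t/\tau,x/\tau^{3/2},v/\tau^{1/2})$ reduces to the case $T=L_0=1$. Let $\theta=\theta(d,\lambda_0)$ be the exponent of Theorem \ref{RATE} in that case. The transition kernels of $Z^{\Delta,R}$ and $Z^R$ over the block, started from $(x,v)$, then differ in total variation by at most
\[
C(1+|v|\tau^{-1/2})(\Delta/\tau)^\theta\le CR^3(1+|v|)\Delta^\theta .
\]
Telescoping over the blocks, the distance in the statement is at most $C_z(R^5\Delta^\theta+R^{-5})$. For small $\Delta$, take $R=\Delta^{-\theta/10}$. This gives $\theta'=\theta/2$.
\end{proof}

\subsection{Proof of Proposition \ref{FAIL}}\label{PROOF_FAIL}
Let $g(x):=\cos x+\cos2x$. For the diffusion,
\[
\E[V_1^2]=1-\frac14\int_0^1\E\,g(N^{3/2}X_t)\,dt .
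\]
For fixed $t>0$, the densities of $Z_t$ are equicontinuous and dominated by a Gaussian function, uniformly in $N$. They form a relatively compact subset of $L^1$. By the Riemann--Lebesgue lemma, $\E[V_1^2]\to1$.

For the schemes, $(N^{3/2}X^\Delta_k,N^{1/2}V^\Delta_k)$ is a Markov chain whose transition operator $\Pi$ does not depend on $N$, and
\[
\E[(V_N^\Delta)^2]=1-\frac1{4N}\sum_{k=0}^{N-1}\Pi^kg(0,0).
\]
For integers $m,l$, let $e_{m,l}:=e^{i(mx+lv)}$. Then
\[
\Pi e_{m,l}=e_{m,m+l}\;e^{-q(m,l)/2}\,e^{q(m,l)g(x)/8},
\]
where $q(m,l)=m^2/3+ml+l^2$ for \eqref{LM} and $q(m,l)=l^2$ for \eqref{E}.

The Fourier coefficients of $g$ and of $e^{qg/8}$ are nonnegative. Hence each $\Pi^kg$ is an absolutely convergent Fourier series with nonnegative coefficients, and $\Pi^kg(0,0)$ is at least its coefficient on $e_{0,0}$. The mode $(m,l)$ gives positive weight to $(m,m+l)$. When $q(m,l)>0$, it also gives positive weight to $(m+m',m+l)$ for $|m'|\le2$. So the following paths have positive weight:
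\begin{align*}
(1,0)&\to(-1,1)\to(0,0)&&\text{for \eqref{LM}},\\
(1,0)&\to(1,1)\to(-1,2)\to(-1,1)\to(0,0)&&\text{for \eqref{E}}.
\end{align*}
Since $\Pi e_{0,0}=e_{0,0}$, there is $c_*>0$ such that $\Pi^kg(0,0)\ge c_*$ for all $k\ge4$. Therefore $\limsup\E[(V_N^\Delta)^2]\le1-c_*/4$. \qed

\begin{REM}
For \eqref{S} one finds $q(m,l)=(m+l)^2$. This vanishes exactly on the modes with $m+l=0$, so $(0,0)$ cannot be reached from any other mode. This is the invariance of the Lebesgue measure.
\end{REM}

\section{Derivation of the Gaussian bounds for the scheme}\label{GAUSS}

\subsection{A duality representation of the densities}
We start with elementary bounds. Along any path with $x_{i+1}=x_i+\Delta v_{i+1}$ that goes from $z$ to $z'$ in $n=k-j$ steps, we have, with $t=n\Delta$,
\begin{equation}\label{ZETA}
\zeta_t(z,z')=t^{-1/2}\sum_{i=j}^{k-1}\Big(v_{i+1}-v_i,\ \frac{k-i}n(v_{i+1}-v_i)\Big).
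\end{equation}
So for the \emph{free scheme} ($a=I$, $b=0$), the vector $\zeta_t(z,Z^\Delta_k)$ is centered Gaussian with covariance $\Gamma_n\otimes I$, where $\Gamma_n:=\frac1n\sum_{i=1}^n(1,i/n)^*(1,i/n)$. For $n\ge2$ we have $\det\Gamma_n\ge1/16$ and $\operatorname{Tr}\Gamma_n\le2$. The eigenvalues of $\Gamma_n$ thus lie in $[1/32,2]$.

By \A{UE} and \A{LV},
\begin{equation}\label{KER}
C^{-1}\gamma_{cr}(v-w)\le\kappa_k^r(x,w,v)\le C\gamma_{Cr}(v-w),\qquad|\nabla_v\kappa_k^r(x,w,v)|\le Cr^{-1/2}\gamma_{Cr}(v-w).
\end{equation}
Inserting this in \eqref{DENS} gives the crude estimate
\begin{equation}\label{CRUDE}
C^{-n}p_C(t,z,z')\le p^\Delta(t_j,t_k,z,z')\le C^np_c(t,z,z'),\qquad n\ge2 .
\end{equation}
It proves \eqref{AR} when $n$ is bounded. In particular, we may assume that $\Delta$ is smaller than any given constant.

Compare $\kappa^r_k(x,w,v)$ with the Gaussian density in $v$ of mean $w$ whose covariance is frozen at $ra_k(x,v)$. The latter has integral one in $w$. By the mean value theorem and \A{LV}, the difference is at most $C(\sqrt r+|v-w|)\gamma_{Cr}(v-w)$. Hence
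\begin{equation}\label{COL}
\Big|\int\kappa_k^r(x,w,v)\,dw-1\Big|\le C\sqrt r .
\end{equation}

Next, $\partial_r\kappa^r_k=\dv\big(\frac12a_k(x,w)\nabla_v\kappa_k^r-b_k(x,w)\kappa_k^r\big)$. So on $(t_k,t_{k+1})$ the interpolation \eqref{INTERP} solves
\begin{equation}\label{FLUX}
\partial_t\rho=\dv\big(\tfrac12a_k\nabla_v\rho+J\big),
\end{equation}
where
\[
J_{t_k+r}(x,v):=\int\rho_{t_k}(x,w)\Big[\tfrac12\big(a_k(x,w)-a_k(x,v)\big)\nabla_v\kappa^r_k-b_k(x,w)\kappa_k^r\Big](x,w,v)\,dw .
\]
By \A{LV} and \eqref{KER}, the bracket is bounded by $C\gamma_{Cr}(v-w)$. Thus
\begin{equation}\label{JBD}
\|J_t\|_q\le C\|\rho_{\phi(t)}\|_q,\qquad1\le q\le\infty .
\end{equation}
At time $t_{k+1}$, the function $\rho$ is composed with the shear $(x,v)\mapsto(x-\Delta v,v)$, which preserves the Lebesgue measure.

We now introduce the backward flow dual to \eqref{FLUX} with $J=0$. The operator $A_k:=\frac12\dv(a_k\nabla_v\,\cdot\,)$, with form domain $H^1$, generates a symmetric Markov semigroup on $L^2(\R^{2d})$ that acts on $v$ alone. Given $\psi$ and a grid time $t_l$, define $u_t=S_{t,t_l}\psi$ for $t\le t_l$ by $u_{t_l}=\psi$ and
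\[
u_t=e^{(t_{i+1}-t)A_i}\big[(x,v)\mapsto u_{t_{i+1}}(x+\Delta v,v)\big],\qquad t_i\le t<t_{i+1}.
\]
The operators $S$ preserve positivity and integrals, and are contractions in every $L^q$. For $a=I$ we denote them by $\bar S$. Between grid times, $\bar S$ is the transition operator of the free scheme.

The two lemmas below contain the Nash type estimates. They are proved in Section \ref{TEC}.

\begin{LEMME}\label{DECAY}
Fix $z'$ and $k\ge2$. Let $\psi:=p^\Delta(t_{k-2},t_k,\cdot,z')$, $m:=\int\psi$ and $u_t:=S_{t,t_{k-2}}\psi$. Then $C^{-1}\le m\le C$ and $|m-1|\le C\sqrt\Delta$. For $j\le k-2$ and $\tau:=t_k-t_j$,
\[
\|u_{t_j}\|_2^2\le C\tau^{-2d},\qquad\int|\zeta_\tau(y,z')|^2u_{t_j}(y)\,dy\le C,\qquad\int_{t_j}^{t_{k-2}}\|\nabla_vu_t\|_1\,dt\le C\sqrt\tau .
\]
\end{LEMME}

\begin{LEMME}\label{MIX}
Let $\Delta=1/n$ with $n\ge2$, and let the $a_k$ satisfy \A{UE}. Let $f,h$ be bounded probability densities with
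\[
\|f\|_2^2+\|h\|_2^2+\int|y|^2(f+h)(y)\,dy\le K .
\]
Then $\la f,S_{0,1}h\ra\ge c_K$, where $c_K>0$ depends only on $K,d,\lambda_0$.
\end{LEMME}

The following estimate replaces the parametrix expansion of \cite{LM}.

\begin{PROP}\label{REPR}
Let $\rho_{t_j}\ge0$ be bounded and $k-j\ge2$. With $u$ as in Lemma \ref{DECAY},
\begin{equation}\label{KEY}
\big|\rho_{t_k}(z')-\la\rho_{t_j},u_{t_j}\ra\big|\le C\sqrt{t_k-t_j}\;\max_{j\le i\le k-2}\|\rho_{t_i}\|_\infty .
\end{equation}
\end{PROP}

\begin{proof}
By monotone convergence we may assume that $\rho_{t_j}\in L^2$. The function $t\mapsto\la\rho_t,u_t\ra$ is continuous across grid times, because the same shear acts on both factors. Between grid times its derivative is $-\la J_t,\nabla_vu_t\ra$, by \eqref{FLUX}. Therefore
\[
\rho_{t_k}(z')=\la\rho_{t_{k-2}},\psi\ra=\la\rho_{t_j},u_{t_j}\ra-\int_{t_j}^{t_{k-2}}\la J_t,\nabla_vu_t\ra\,dt .
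\]
Conclude by \eqref{JBD} and Lemma \ref{DECAY}.
\end{proof}

\subsection{Proof of the Gaussian estimates of Theorem \ref{ARONSON}}
Throughout, $n=k-j\ge2$ and $t=n\Delta$.

\medskip\noindent\emph{Mass in the initial variable.}
Take $\rho_{t_j}=1$. For a constant $\tau_0>0$, let $Y$ be the maximum of $\|\rho_{t_i}\|_\infty$ over $0\le t_i-t_j\le\tau_0$. It is finite by \eqref{COL}, and \eqref{KEY} gives $Y\le C+C\sqrt{\tau_0}\,Y$. So $Y\le C$ when $\tau_0$ is small. By positivity and iteration, every bounded solution of \eqref{STEP} satisfies
\begin{equation}\label{LINF}
\|\rho_{t_k}\|_\infty\le C\|\rho_{t_j}\|_\infty .
\end{equation}
Using \eqref{KEY} again with $\rho_{t_j}=1$, together with $|m-1|\le C\sqrt\Delta$, we get
\begin{equation}\label{MASS}
\Big|\int p^\Delta(t_j,t_k,y,z')\,dy-1\Big|\le C\sqrt t .
\end{equation}

\medskip\noindent\emph{Diagonal upper bound.}
Now let $\rho_{t_k}:=p^\Delta(t_j,t_k,z,\cdot)$, and let $Y$ be the maximum of $t^{2d}\|\rho_{t_k}\|_\infty$ over $2\Delta\le t\le\tau_0$. It is finite by \eqref{CRUDE}, which also handles $n\le3$. For $n\ge4$, apply \eqref{KEY} from the time $t_l$, where $l=j+\lfloor n/2\rfloor$. We have
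\[
\|\rho_{t_l}\|_2^2\le\|\rho_{t_l}\|_\infty\le CYt^{-2d},\qquad\|u_{t_l}\|_2^2\le Ct^{-2d}.
\]
Hence $Y\le C+C\sqrt Y+C\sqrt{\tau_0}\,Y$, and $Y\le C$ after reducing $\tau_0$. Larger times are covered by \eqref{LINF}. Thus
\begin{equation}\label{DIAG}
p^\Delta(t_j,t_k,z,z')\le Ct^{-2d}.
\end{equation}

\medskip\noindent\emph{Gaussian upper bound.}
We use exponential weights, as in Davies \cite{Da}. Given vectors $\beta_i\in\R^d$, let $p^{[\beta]}$ be defined by \eqref{DENS} with the integrand multiplied by $\exp\sum_i\beta_i\cdot(v_{i+1}-v_i)$. We claim that, for some constant $\Lambda$ and every $\mu\ge0$,
\begin{equation}\label{WEIGHT}
p^{[\beta]}(t_j,t_k,z,z')\le\Lambda t^{-2d}e^{\Lambda\mu^2t}\qquad\text{whenever }\max_i|\beta_i|\le\mu .
\end{equation}
We argue by induction on $n$. For $n\le8$, the claim follows from \eqref{KER} if $\Lambda$ is large.

For $n>8$, let $\ell:=\lfloor n/4\rfloor\ge n/8$. Write $\beta=\beta'+\beta''$, where $\beta'$ is carried by the first $n-\ell$ steps and $\beta''$ by the last $\ell$ steps. By the Cauchy--Schwarz inequality, $(p^{[\beta]})^2\le p^{[2\beta']}p^{[2\beta'']}$. Use the Gaussian Laplace transform on the first $n-\ell$ steps and \eqref{DIAG} on the last $\ell$ steps. This gives
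\[
p^{[2\beta']}\le e^{2L_0\mu t+2\lambda_0\mu^2t}\,C(\ell\Delta)^{-2d}\le C_1t^{-2d}e^{C_1\mu^2t},
\]
with $C_1$ independent of $\Lambda$. The induction hypothesis on the last $\ell$ steps gives
\[
p^{[2\beta'']}\le\Lambda(\ell\Delta)^{-2d}e^{4\Lambda\mu^2\ell\Delta}\le8^{2d}\Lambda t^{-2d}e^{\Lambda\mu^2t}.
\]
So \eqref{WEIGHT} holds as soon as $\Lambda\ge8^{2d}C_1$.

For $\xi=(\xi_1,\xi_2)\in\R^{2d}$, choose $\beta_i=t^{-1/2}(\xi_1+\frac{k-i}n\xi_2)$. By \eqref{ZETA} and \eqref{WEIGHT},
\[
p^\Delta(t_j,t_k,z,z')\,e^{\xi\cdot\zeta_t(z,z')}\le\Lambda t^{-2d}e^{2\Lambda|\xi|^2}.
\]
The choice $\xi=\zeta_t(z,z')/(4\Lambda)$ gives the upper bound in \eqref{AR}.

\medskip\noindent\emph{Lower bound near the diagonal.}
We show that for each $K$ there are $c_K',\tau_K>0$ such that
\begin{equation}\label{NEAR}
p^\Delta(t_j,t_k,z,z')\ge c'_Kt^{-2d}\qquad\text{if }|\zeta_t(z,z')|\le K\text{ and }t\le\tau_K .
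\end{equation}
By \eqref{CRUDE} we may assume $n\ge6$. Choose $j<j_1<j_2<k$ with all three gaps at least $\lfloor n/3\rfloor$. Put $f:=p^\Delta(t_j,t_{j_1},z,\cdot)$ and $h:=u_{t_{j_2}}/m$. By \eqref{KEY} from time $t_{j_1}$ and by \eqref{DIAG},
\[
p^\Delta(t_j,t_k,z,z')\ge m\la f,S_{t_{j_1},t_{j_2}}h\ra-C\sqrt t\;t^{-2d}.
\]
Let $t':=t_{j_2}-t_{j_1}$. On each $[t_i,t_{i+1})$, change variables by
\[
(\bar x,\bar v)\mapsto\Big(\frac{\bar x-x-(t_i-t_j)v}{t'^{3/2}},\ \frac{\bar v-v}{t'^{1/2}}\Big),
\]
and rescale time by $t'$. This turns $S_{t_{j_1},t_{j_2}}$ into an operator $S_{0,1}$ with the same ellipticity constant. The rescaled densities $f$ and $h$ satisfy the assumptions of Lemma \ref{MIX} with a constant controlled by $K$. For $f$ this follows from the Gaussian upper bound. For $h$ it follows from Lemma \ref{DECAY} and $|\zeta_t(z,z')|\le K$. So $m\la f,S_{t_{j_1},t_{j_2}}h\ra\ge2c'_Kt^{-2d}$ for some $c_K'>0$, and \eqref{NEAR} follows for small $\tau_K$.

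\medskip\noindent\emph{Chaining.}
The argument is classical, see \cite{FS,LM}. Let $R:=|\zeta_t(z,z')|$ and $L:=\lceil R^2+2T/\tau_K\rceil$, where $K$ is a numerical constant fixed below. If $n<2L$, the lower bound in \eqref{AR} follows from \eqref{CRUDE}, since $L\le R^2+C$.

Otherwise, cut the $n$ steps into $L$ blocks of $\lfloor n/L\rfloor$ or $\lceil n/L\rceil$ steps. Each block has at least two steps, and its duration $\tau_l$ lies in $[t/(2L),2t/L]$. In particular $\tau_l\le\tau_K$. Let $(\xi_1,\xi_2):=(\Gamma_n^{-1}\otimes I)\zeta_t(z,z')$, and consider the path from $z$ with
\[
v_{i+1}-v_i=\Delta t^{-1/2}\Big(\xi_1+\frac{k-i}n\xi_2\Big),\qquad x_{i+1}=x_i+\Delta v_{i+1}.
\]
By \eqref{ZETA} it ends at $z'$. Its velocity increments are at most $46R\Delta t^{-1/2}$. So its values $z_0=z,z_1,\dots,z_L=z'$ at the ends of the blocks satisfy
\[
|\zeta_{\tau_l}(z_{l-1},z_l)|\le92R/\sqrt L\le92 .
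\]
Let $B_l:=\{y:|y-z_l|_*\le\sqrt{t/L}\}$, which has volume $c(t/L)^{2d}$. For $y\in B_{l-1}$ and $y'\in B_l$, the quantity $|\zeta_{\tau_l}(y,y')|$ is bounded by a numerical constant, and this is our $K$. Restrict the Chapman--Kolmogorov integral to $B_1\times\dots\times B_{L-1}$ and use \eqref{NEAR}. We obtain
\[
p^\Delta(t_j,t_k,z,z')\ge\big(c(t/L)^{-2d}\big)^L\big(c(t/L)^{2d}\big)^{L-1}\ge e^{-CL}t^{-2d}.
\]
This completes the proof of \eqref{AR}.\qed

\subsection{H\"older estimates}\label{SEC_HOL}
The following lemma adapts Nash's overlap argument \cite{N}.

\begin{LEMME}\label{OSC}
There is $\alpha\in(0,1)$ with the following property. Let $|g|\le1$, $k-j\ge2$ and $t=t_k-t_j$. Let $F$ be either $\int p^\Delta(t_j,t_k,\cdot,y)g(y)\,dy$ or $\int g(y)p^\Delta(t_j,t_k,y,\cdot)\,dy$. Then
\[
|F(z)-F(\tilde z)|\le C\Big(\frac{\sqrt\Delta+|z-\tilde z|_*}{\sqrt t}\Big)^\alpha .
\]
\end{LEMME}

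\begin{proof}
We treat the second function. The proof for the first is the same, with masses exactly equal to one. Let $\rho_{t_j}=g$, so that $|\rho_{t_i}|\le C$ by \eqref{LINF}. Set
\[
\omega_i(r):=\sup\{|\rho_{t_i}(z)-\rho_{t_i}(\tilde z)|:\ |z-\tilde z|_*\le r\}.
\]
Cutting a segment into equal pieces shows that $\omega_i(Rr)\le\lceil R^3\rceil\omega_i(r)$ for $R\ge1$.

Let $r^2=\ell\Delta$ with $2\le\ell\le i-j$, and let $|z-\tilde z|_*\le r$. Put $q:=p^\Delta(t_{i-\ell},t_i,\cdot,z)$, and define $\tilde q$ likewise with $\tilde z$. Write $\zeta(y):=\zeta_{r^2}(y,z)$. It differs from $\zeta_{r^2}(y,\tilde z)$ by at most $2$. By \eqref{AR}, both $q$ and $\tilde q$ lie between $C^{-1}p_C(r^2,\cdot,z)$ and $Cp_c(r^2,\cdot,z)$. So $\int q\wedge\tilde q\ge c_0$ for a constant $c_0\in(0,1)$. By \eqref{MASS},
\[
\Big|\int(q-\tilde q)\Big|\le Cr,\qquad\int|q-\tilde q|\le2-2c_0+Cr .
\]

For an integer $K\ge2$, the set $\{|\zeta|\le K\}$ has $|\cdot|_*$-diameter at most $2Kr$. Let $\omega:=\omega_{i-\ell}(2Kr)$, and let $\bar\rho$ be the midpoint of the range of $\rho_{t_{i-\ell}}$ on that set. Then $|\rho_{t_{i-\ell}}-\bar\rho|$ is at most $\omega/2$ on the set. Outside it, it is at most $C|\zeta|^3\omega$, with $C$ independent of $K$. Hence
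\[
|\rho_{t_i}(z)-\rho_{t_i}(\tilde z)|\le(1-c_0)\omega+C\omega\int_{|\zeta|>K}|\zeta(y)|^3p_c(r^2,y,z)\,dy+Cr .
\]
Fix $K$ so large that the middle term is at most $c_0\omega/2$. With $\vartheta:=1-c_0/2$ we obtain
\[
\omega_i(r)\le\vartheta\,\omega_{i-\ell}(2Kr)+Cr .
\]

Suppose $r\le\sqrt t$, since otherwise there is nothing to prove. Put $r_l:=(2K)^lr$, and let $l$ be the largest integer with $r_l\le\sqrt t$. Since $r_0^2+\dots+r_{l-1}^2\le r_l^2\le t$, we can iterate the inequality $l$ times, starting from $i=k$. As $2K\vartheta\ge2$, this gives
\[
\omega_k(r)\le C\vartheta^l(1+r_l)\le C(r/\sqrt t)^\alpha,\qquad\alpha:=\frac{\log(1/\vartheta)}{\log(2K)} .
\]
For a general $r$, round $r^2$ up to a multiple of $\Delta$ that is at least $2\Delta$.
\end{proof}

\begin{proof}[Proof of \eqref{HOL}]
For $k-j\le3$, use \eqref{DIAG}. Otherwise, split the time interval near its midpoint by the Chapman--Kolmogorov relation. Bound one factor by \eqref{DIAG} and apply Lemma \ref{OSC} to the other, once for each variable.
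\end{proof}

\begin{proof}[Proof of Proposition \ref{FORWARD}]
The uniform bound follows from \eqref{LINF} and \eqref{COL}. It implies $\|\rho_t\|_2^2\le CD$. By \eqref{FLUX} and \eqref{JBD}, between grid times,
\[
\frac d{dt}\|\rho_t\|_2^2\le-\frac1{2\lambda_0}\|\nabla_v\rho_t\|_2^2+C\|J_t\|_2^2\le-\frac1{2\lambda_0}\|\nabla_v\rho_t\|_2^2+CD .
\]
The shears preserve the $L^2$ norm, so the $H^1$ bound follows.

If $t-t_j<2\Delta$, then \eqref{FORW_HOL} follows from the uniform bound. Otherwise $\phi(t)-t_j\ge(2\Delta)\vee\frac{t-t_j}2$. Apply Lemma \ref{OSC} to $\rho_{\phi(t)}$, and insert the result in \eqref{INTERP}, using \eqref{KER} and \eqref{COL}.
\end{proof}

\subsection{Proof of the technical Lemmas}\label{TEC}
For a probability density $g$, put $\Ent(g):=\int g\log g$ and $I(g):=\int|\nabla_vg|^2/g$. We use three standard facts.
\begin{itemize}
\item[-] $\Ent(g)\le\log\|g\|_2^2$, by Jensen's inequality.
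\item[-] $\Ent(g)\ge\int g\log\pi$ for every probability density $\pi$.
\item[-] If $g_r=e^{rA_k}g_0$, where $g_0$ is bounded and has a finite second moment, then
\[
\int_0^rI(g_s)\,ds\le2\lambda_0\big(\Ent(g_0)-\Ent(g_r)\big).
\]
This follows by differentiating $\int[(g_s+\eps)\log(g_s+\eps)-\eps\log\eps]$ and letting $\eps\to0$.
\end{itemize}
The shears do not change the entropy.

\subsubsection{Proof of Lemma \ref{DECAY}}
The mass $m$ is obtained by applying \eqref{STEP} twice to the constant $1$. So the bounds on $m$ follow from \eqref{KER} and \eqref{COL}. By \eqref{CRUDE}, $\psi\le Cp_c(2\Delta,\cdot,z')$.

\medskip\noindent\emph{The $L^2$ bound.}
Let $y_i:=\|u_{t_{k-i}}\|_2^2$ for $2\le i\le k$. This sequence is nonincreasing, and $y_2\le C\Delta^{-2d}$. Fix $i,\ell\ge2$, and put $s=t_{k-i-\ell}$ and $s'=t_{k-i}$. The energy identity gives
\[
\int_s^{s'}\|\nabla_vu_t\|_2^2\,dt\le\lambda_0(y_i-y_{i+\ell}).
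\]
The difference $w_t:=u_t-\bar S_{t,s'}u_{s'}$ vanishes at $s'$. Between grid times it solves
\[
\partial_tw+\tfrac12\Delta_vw=\tfrac12\dv\big((I-a_\cdot)\nabla_vu\big),
\]
where $a_\cdot$ is the coefficient of the current step. Hence $\frac d{dt}\|w_t\|_2^2\ge-C\|\nabla_vu_t\|_2^2$, and so $\|w_s\|_2^2\le C(y_i-y_{i+\ell})$. In words, the distance to the free scheme is controlled by the dissipation.

The kernel of $\bar S_{s,s'}$ is bounded by $C(\ell\Delta)^{-2d}$, so $\|\bar S_{s,s'}u_{s'}\|_2^2\le C(\ell\Delta)^{-2d}$. It follows that $y_{i+\ell}\le C(y_i-y_{i+\ell})+C(\ell\Delta)^{-2d}$. That is, for a constant $\vartheta<1$,
\[
y_{i+\ell}\le\vartheta y_i+C(\ell\Delta)^{-2d}.
\]
Fix an integer $n_0$ with $4^d\vartheta^{n_0}\le1/2$, and let $Y:=\max_i(i\Delta)^{2d}y_i$. For $i<4n_0$ we have $(i\Delta)^{2d}y_i\le C$. For $i\ge4n_0$, iterate the last inequality $n_0$ times with $\ell=\lfloor i/(2n_0)\rfloor$. Since $i-n_0\ell\ge i/2$, we get $(i\Delta)^{2d}y_i\le Y/2+C$. Hence $Y\le C$.

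\medskip\noindent\emph{The moment bound.}
By \A{LV}, the operator $A_i=\frac12\operatorname{Tr}(a_iD_v^2)+\frac12(\dv a_i)\cdot\nabla_v$ generates a diffusion in $v$ with bounded coefficients. By symmetry, $u_{t_j}/m$ is the law of a pair $(\hat X,\hat V)$ built as follows. Start from the law $\psi/m$. At each step, replace $\hat X$ by $\hat X-\Delta\hat V$, and then let $\hat V$ diffuse for a time $\Delta$ with $\hat X$ frozen.

Thus $\E|\hat V-v'|^2\le C\tau$. Each step changes $\hat X-x'+\tau v'$ by $-\Delta(\hat V-v')$, so $\E|\hat X-x'+\tau v'|^2\le C\tau^3$. This is the second estimate.

\medskip\noindent\emph{The gradient bound.}
Take for $\pi$ the normalization of $p_1(\tau,\cdot,z')$. The two estimates just proved give
\[
\big|\Ent(u_{t_j}/m)+2d\log(t_k-t_j)\big|\le C\qquad\text{for all }j\le k-2 .
\]
Consider the blocks $2^l\Delta\le t_k-t\le2^{l+1}\Delta$, $l\ge1$, the last one being truncated at $t_j$. On each block the entropy varies by at most $C$, so $\int I(u_t/m)\,dt\le C$. Since $\|\nabla_vg\|_1^2\le I(g)$, the block contributes at most $C(2^l\Delta)^{1/2}$ to $\int\|\nabla_vu_t\|_1\,dt$. Summing over $l$ gives $C\sqrt\tau$.\qed

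\subsubsection{Proof of Lemma \ref{MIX}}
Here the constants depend only on $K,d,\lambda_0$. Let $u_t:=S_{t,1}h$. Let $\varphi_t$ be the forward evolution of $\varphi_0=f$ under the free scheme, interpolated as in \eqref{INTERP}. Between grid times, $\partial_t\varphi=\frac12\Delta_v\varphi$. We have $\Ent(\varphi_0)\le\log K$. Also $\Ent(\varphi_1)\ge-C$, because $\varphi_1$ has a bounded second moment. Therefore
\[
\int_0^1I(\varphi_t)\,dt\le C .
\]

For $\eps>0$, let $g_t:=\log(1+u_t/\eps)$. The function $t\mapsto\la\varphi_t,g_t\ra$ is continuous across grid times. On $(t_k,t_{k+1})$ we integrate by parts, which is allowed since $\varphi_t/(\eps+u_t)\in H^1$. We find
\[
\frac d{dt}\la\varphi_t,g_t\ra=\frac12\int(a_k-I)\nabla_vg_t\cdot\nabla_v\varphi_t-\frac12\int\varphi_t\,a_k\nabla_vg_t\cdot\nabla_vg_t\le CI(\varphi_t),
\]
by Young's inequality. Integrate in time and apply Jensen's inequality:
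\begin{equation}\label{LOGH}
\int\varphi_1\log(1+h/\eps)\le\int f\log(1+u_0/\eps)+C_2\le\log\big(1+\la f,u_0\ra/\eps\big)+C_2 .
\end{equation}
The constant $C_2$ does not depend on $\eps$.

Let $B$ be the centered ball of radius $2\sqrt K$. Both $f$ and $h$ give it mass at least $3/4$. The density of the free scheme at time $1$ is bounded below on $B\times B$, so $\varphi_1\ge c$ on $B$. Let $B':=\{y\in B:h(y)\ge1/(4|B|)\}$. Then $\int_{B'}h\ge1/2$, so $|B'|\ge1/(4K)$ by the Cauchy--Schwarz inequality.

The left-hand side of \eqref{LOGH} is therefore at least $c\log(1+c/\eps)$. Choose $\eps=\eps(K,d,\lambda_0)$ so small that this exceeds $C_2+\log2$. Then $\la f,u_0\ra\ge\eps$.\qed

\end{document}
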